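\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RP}{{\mathbb R}P}
\newcommand{\sys}{{\rm sys}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\emv}{\tilde{W}}
\newcommand{\mean}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Test Curves and Isosystolic Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Three isosystolic inequalities of \'Alvarez Paiva for Finsler metrics on real
projective spaces are proved by using the geodesics of a periodic metric as
test curves. No hidden symmetry groups or normal forms are needed. In
particular, the Finsler version of Berger's infinitesimal inequality is
obtained by adding a little volume away from one closed curve.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Pu \cite{Pu} showed that, among Riemannian metrics of given area on the
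projective plane, the round ones have the largest systole. In higher
dimensions he obtained the same conclusion within the conformal class of the
round metric, and Berger \cite{Berger} later obtained it to first order for
arbitrary Riemannian deformations. The three main theorems of \'Alvarez
Paiva's paper \cite{AP} carry these results over to Finsler geometry. This note
gives elementary proofs of all three.

Throughout, $M = \RP^n$ with $n \geq 2$, and Finsler metrics need not be
reversible. We write $\sys_1(M,L)$ for the infimum of the lengths of
non-contractible loops and $\vol(M,L)$ for the Holmes-Thompson volume. As in
\cite{AP}, a geodesic flow is {\it periodic\/} if all its unit-speed orbits are
closed and have the same least period. The normalized dual mixed volume
$\emv_{n-1}(M;L,L_0)$ is the mean, over the unit cosphere bundle of $L_0$, of
the radial function of the unit codisc bundle of $L$ (see
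Section~\ref{setup}).

\begin{theorem}\label{main:1}
Suppose that the Finsler metric $L_0$ on $M$ has periodic geodesic flow. Every
metric $L = fL_0$, with $f$ a smooth positive function on $M$, satisfies
\begin{equation}\label{chain}
\frac{\sys_1(M,L)^n}{\sys_1(M,L_0)^n} \leq \emv_{n-1}(M;L,L_0)^n
\leq \frac{\vol(M,L)}{\vol(M,L_0)} \ .
\end{equation}
\end{theorem}

\begin{theorem}\label{main:2}
For $L_0$ as above, the inequalities~\eqref{chain} also hold for every Finsler
metric $L$ whose geodesic flow commutes with that of $L_0$.
\end{theorem}

\begin{theorem}\label{main:3}
Let $L_t$, $t \in I$, be a smooth path of Finsler metrics on $M$, where $I$ is
an interval containing $0$, and suppose that $L_0$ has periodic geodesic flow.
There is a smooth path of Finsler metrics $K_t = L_t + O(t^2)$, $t \in I$, with
\begin{equation}\label{Berger}
\frac{\sys_1(M,K_t)^n}{\vol(M,K_t)} \leq
\frac{\sys_1(M,L_0)^n}{\vol(M,L_0)}
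\qquad \mbox{for all } t \in I \ .
\end{equation}
Moreover, $K_t$ can be chosen conformal to $L_t$ and equal to $L_t$ outside any
prescribed non-empty open subset of $M$, with strict inequality
in~\eqref{Berger} for $t \neq 0$.
\end{theorem}

These statements contain Theorems 1.1, 1.2, and 1.3 of \cite{AP}, and two of
them say more. Theorem~1.1 of \cite{AP} assumes that the flow of $L_0$ is
symplectically conjugate to that of a round metric, whereas we use only the
periodicity that this implies. The last sentence of Theorem~\ref{main:3} shows
that $K_t$ is Riemannian, or reversible, whenever $L_t$ is. The normal form
method does not guarantee this (see \cite[\S 1]{APB:1}).

All three proofs rest on one observation. The prime geodesics of $L_0$ are
non-contractible, so the $L$-length of any one of them bounds $\sys_1(M,L)$
from above. It is never necessary to find a geodesic of $L$.

The main simplification is in Theorem~\ref{main:3}. Its proof in \cite{AP}, as
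well as that of the higher-order version by \'Alvarez Paiva and Balacheff
\cite{APB:1}, averages the perturbation, solves a homological equation,
integrates the solution to a homogeneous canonical transformation, and then
applies Theorem~\ref{main:2}. None of these steps occurs here: the intermediate
value theorem selects one test curve, and $K_t$ is given by an explicit formula.
Abbondandolo and Benedetti \cite{AB} have proved the much deeper fact that
periodic metrics are local maxima of the systolic ratio. Their argument allows
$K_t = L_t$ for small $t$, but it requires a normal form for all contact forms
near a periodic one, and we do not use it.

For Theorem~\ref{main:1}, the proof in \cite{AP} conjugates the action of
$SO(n+1)$ by a canonical transformation, averages over the group, and checks that
the translates of a characteristic are Legendre lifts of curves in $M$. We
average over the geodesic flow instead, which takes two lines. For
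Theorem~\ref{main:2} we keep the idea of \cite[\S 6]{AP} and
\cite[Theorem~3.1]{APB:1}, which is to follow an orbit where the radial function
is least. Here our only contribution is to replace the construction of a closed
characteristic by a differentiation in one cotangent space. The variants for
non-convex Hamiltonians in Sections 6 and 7 of \cite{AP}, where there is no
length functional to test, are not the subject of this note.

Several ingredients have earlier sources. Averaging a conformal factor over
shortest loops goes back to Loewner and Pu and is the basis of Bavard's
criterion for conformal extremality \cite{Bavard}. Averaging it with the
Liouville measure is also classical; see, for instance, Katok \cite{Katok}.
Bounding the systolic ratio by a differentiable quantity that is stationary at
the model metric is Berger's approach to the Riemannian case (see the account in
\cite[\S 5]{APB:1}). Finally, changes of volume away from the shortest orbits
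are used in \cite{APB:2} to show that non-periodic flows are not critical for
the systolic ratio.

\section{Finsler metrics with periodic geodesic flow}\label{setup}

We begin with the textbook facts that will be used (see \cite{BCS}). The
{\it Hamiltonian\/} of a Finsler metric $L$ is the dual norm
$H(p) = \max\{p(v) : L(v) = 1\}$. Off the zero section it is smooth, and it
depends smoothly on any parameters in $L$. If $p \in T_x^*M$ is non-zero and
$\partial H(p) \in T_xM$ denotes the derivative of $H$ along the fiber, then
\begin{equation}\label{duality}
p(v) \leq H(p)L(v) \ \ (v \in T_xM), \qquad
L(\partial H(p)) = 1, \qquad p(\partial H(p)) = H(p) \ .
\end{equation}
The {\it geodesic flow\/} is the Hamiltonian flow of $H$. It preserves $H$ and
the canonical $1$-form $\alpha$. The orbit of $p$ projects to the unit-speed
geodesic with initial velocity $\partial H(p)$. Since $M$ is compact, there is a
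shortest non-contractible loop, and it is a closed geodesic
\cite[Chapter~8]{BCS}.

The {\it Holmes-Thompson volume\/} is the integral of $(d\alpha)^n/n!$ over
$\{H \leq 1\}$, divided by the volume of the Euclidean unit $n$-ball. Replacing
$L$ by $fL$, for a positive function $f$ on $M$, replaces $H$ by $H/f$ and
therefore multiplies the volume density on $M$ by $f^n$.

Now fix a metric $L_0$ whose geodesic flow $\phi_s$ is periodic with least
period $T$. Let $H_0$ be its Hamiltonian and let $S = \{H_0 = 1\}$, a compact
connected manifold. We denote by $\mean{u}$ the mean of a function $u$ on $S$
with respect to the $\phi_s$-invariant volume form
$\Omega = \alpha \wedge (d\alpha)^{n-1}/n!$. For $p \in S$, put
$v_p = \partial H_0(p)$ and let $c_p$ be the projection to $M$ of the loop
$\phi_s(p)$, $0 \leq s \leq T$. The loops $c_p$ are our test curves.

\begin{lemma}\label{loops}
Every $c_p$ is non-contractible, and $\sys_1(M,L_0) = T$.
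\end{lemma}

\proof
A shortest non-contractible loop for $L_0$ is a closed geodesic, so it is the
$k$-fold iterate of some $c_p$, with $k \geq 1$. This $c_p$ is then
non-contractible, and $kT = \sys_1(M,L_0) \leq T$. Since $S$ is connected, all
the test curves are freely homotopic to it.
\qed

\medskip
A second Finsler metric $L$, with Hamiltonian $H$, defines three functions on
$S$:
$$
\rho(p) = \frac{1}{H(p)} \ , \qquad \lambda(p) = L(v_p) \ , \qquad
\ell(p) = \int_0^T \lambda(\phi_s(p)) \, ds \ .
$$
The first is the {\it radial function}, and by definition
$\emv_{n-1}(M;L,L_0) = \mean{\rho}$. The last is the $L$-length of $c_p$, so
Lemma~\ref{loops} gives
\begin{equation}\label{test}
\sys_1(M,L) \leq \ell(p) \qquad \mbox{for every } p \in S \ .
\end{equation}

\begin{lemma}\label{means}
We have $\mean{\ell} = T \mean{\lambda}$ and
$\vol(M,L) = \mean{\rho^n} \, \vol(M,L_0)$.
\end{lemma}

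\proof
The first identity follows from Fubini's theorem and the invariance of $\Omega$.
For the second, the map $(r,p) \mapsto rp$ on $(0,\infty) \times S$ pulls
$\alpha$ back to $r\alpha$, and hence $(d\alpha)^n/n!$ back to
$n r^{n-1} dr \wedge \Omega$. Integrate over $0 < r \leq \rho(p)$ for $L$, and
over $0 < r \leq 1$ for $L_0$.
\qed

\section{Isosystolic inequalities for conformal and commuting metrics}

By Lemma~\ref{means}, the right-hand inequality in~\eqref{chain} is Jensen's
inequality $\mean{\rho}^n \leq \mean{\rho^n}$. By Lemma~\ref{loops}, what remains
to be shown in both theorems is that
$$
\sys_1(M,L) \leq T \mean{\rho} \ .
$$

\noindent
{\it Proof of Theorem~\ref{main:1}.\ }
If $L = fL_0$, then $\lambda$ and $\rho$ both equal the pull-back of $f$ to $S$.
Averaging~\eqref{test} gives
$\sys_1(M,L) \leq \mean{\ell} = T\mean{\lambda} = T\mean{\rho}$.
\qed

\medskip
\noindent
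{\it Proof of Theorem~\ref{main:2}.\ }
Since the flows commute, the Poisson bracket $\{H,H_0\}$ is locally constant.
It is also homogeneous of degree one, so it is zero. Thus $\rho$ is
$\phi_s$-invariant and takes its minimum value $m$ along an entire orbit. The
homogeneous function $H_0 - mH$ is non-negative and vanishes at each point $p$ of
this orbit, so its derivative along the fiber vanishes there too. This says that
$v_p = m \, \partial H(p)$, and~\eqref{duality} gives $\lambda(p) = m$.
By~\eqref{test}, $\sys_1(M,L) \leq Tm \leq T\mean{\rho}$.
\qed

\medskip
In either theorem, equality of the outer terms of~\eqref{chain} forces equality
in Jensen's inequality. It therefore occurs exactly when $L$ is a constant
multiple of $L_0$.

The definition of conformality in \cite{AP} also allows a diffeomorphism of $M$.
It is removed by pulling $L$ back, which changes neither the systole nor the
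volume. As in the proofs of \cite{AP}, the middle term of~\eqref{chain} is to be
computed after this has been done. Otherwise the left-hand inequality would fail
for any metric $L \neq L_0$ isometric to $L_0$.

\section{The infinitesimal isosystolic inequality}

We shall find one test curve whose length keeps pace with the volume to first
order. The error is then of second order, and it can be absorbed by adding
volume in a region that the curve does not visit.

Let $L_t$ be as in Theorem~\ref{main:3}. Extending the path slightly if
necessary, we may assume that $0$ is an interior point of $I$. Let $H_t$,
$\rho_t$, $\lambda_t$, and $\ell_t$ be the functions associated with $L_t$, and
put $V_t = \vol(M,L_t)$. A dot denotes the derivative in $t$ at $t = 0$.

\begin{lemma}\label{pace}
There is a point $p \in S$ such that $n \dot{\ell}(p)/T = \dot{V}/V_0$.
\end{lemma}

\proof
By~\eqref{duality}, for every $p \in S$ we have
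$1 = p(v_p) \leq H_t(p) L_t(v_p)$, that is, $\rho_t \leq \lambda_t$. Both
functions equal $1$ at $t = 0$, so $\dot{\rho} = \dot{\lambda}$. Differentiating
the two identities of Lemma~\ref{means}, we obtain
$$
n \mean{\dot{\ell}}/T = n \mean{\dot{\lambda}} = n \mean{\dot{\rho}}
= \dot{V}/V_0 \ .
$$
Since $S$ is connected, the continuous function $\dot{\ell}$ takes its mean
value at some point.
\qed

\medskip
\noindent
{\it Proof of Theorem~\ref{main:3}.\ }
Fix $p$ as in Lemma~\ref{pace}. The smooth function
$V_0 (\ell_t(p)/T)^n - V_t$ and its first derivative vanish at $t = 0$, so
$$
V_0 \, (\ell_t(p)/T)^n = V_t + t^2 r(t)
$$
for a smooth function $r$ on $I$. Since $n \geq 2$, the image of $c_p$ is closed
and nowhere dense. Hence there is a smooth function $g \geq 0$ on $M$, not
identically zero, that vanishes on $c_p$ and is supported in the prescribed open
set. Let $a(t) > 0$ be the integral of $g$ against the volume density of $L_t$,
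and define
$$
K_t = \left( 1 + t^2 \, \frac{1 + r(t)^2}{a(t)} \, g \right)^{1/n} L_t \ .
$$
This is a smooth path of Finsler metrics on all of $I$. It is conformal to
$L_t$, equals $L_t$ where $g = 0$, and satisfies $K_t = L_t + O(t^2)$.

The non-contractible loop $c_p$ has the same length for $K_t$ as for $L_t$, so
$\sys_1(M,K_t) \leq \ell_t(p)$. On the other hand, since $1 + r^2 > r$,
$$
\vol(M,K_t) = V_t + t^2 \left(1 + r(t)^2\right) \geq V_t + t^2 r(t)
= V_0 \, (\ell_t(p)/T)^n \ ,
$$
with strict inequality for $t \neq 0$. Therefore
$\sys_1(M,K_t)^n/\vol(M,K_t) \leq T^n/V_0$, strictly for $t \neq 0$. By
Lemma~\ref{loops}, this is~\eqref{Berger}.
\qed

\end{document}
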